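\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\E}{{\bf E}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bx}{\hfill$\Box$\medskip}

\begin{document}
\centerline{\large\bf Online interpolation of Sobolev functions}
\vspace*{3mm}
\centerline{\large\bf from values and from signs}
\vspace*{7mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

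\begin{abstract}
An algorithm predicts the values of an unknown function at points chosen one at a time by an adversary. We prove that a Lipschitz function on $[0,1]$ can be predicted at $T$ points with total error $O(\sqrt{\log T})$ even if the algorithm is told only the sign of each error. This is optimal and closes the gap left by Mao, Paes Leme and Schneider. More generally, for the unit ball of $W^m_q([0,1]^d)$, $q>\max\{1,d/m\}$, we find the order of the minimax sum of $p$-th powers of the errors when the values are revealed. At the critical exponent $p=d/m$ it is $(\log T)^{1-d/(2m)}$, $\log\log T$ or $1$, according as $d<2m$, $d=2m$ or $d>2m$. In the first case signs suffice. We also determine, for all $p$, $q$ and $d\ge2$, when the multivariable class $\Fc_{q,d}$ of Geneson and Zhou can be learned with finite total loss.
\end{abstract}

\tableofcontents

\section{Introduction.}

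Let $\Omega=[0,1]^d$ and let $\Fc$ be a class of real functions on $\Omega$. We study the following online form of the interpolation problem. A function $f\in\Fc$ is hidden. In trial $t=0,1,2,\dots$ an algorithm is shown a point $x_t\in\Omega$ and predicts $f(x_t)$ by a number $y_t$. It then receives either the {\it value} $f(x_t)$, or only the {\it sign}
$$
\sigma_t=1~~\text{if}~~f(x_t)\ge y_t,\qquad \sigma_t=-1~~\text{if}~~f(x_t)<y_t.
$$
Write $e_t:=|f(x_t)-y_t|$. For $p>0$ we define
$$
\Lc_p(\Fc,T):=\inf\ \sup_{f\in\Fc}\ \sup_{x_0,\dots,x_T\in\Omega}\ \sum_{t=1}^T e_t^p,
\qquad \opt_p(\Fc):=\sup_T\Lc_p(\Fc,T),
$$
where the infimum runs over deterministic algorithms which receive values. As in \cite{KL,GZ}, trial $0$ is not charged. The same quantity for algorithms which receive signs is denoted by $\Lc^{\pm}_p(\Fc,T)$. Clearly $\Lc_p\le\Lc_p^{\pm}$.

Let $\Lip$ be the class of $1$-Lipschitz functions $f:[0,1]\to[0,1]$. Long \cite{Lo}, improving results of Kimber and Long \cite{KL}, showed that the total error for Lipschitz functions of one variable has order $\sqrt{\log T}$ when values are revealed. The problem with signs is known as Lipschitz contextual search. It models a seller who sees only whether a buyer accepts a posted price. Mao, Paes Leme and Schneider \cite{MPS} proved that $\Lc^{\pm}_1(\Lip,T)\le C\log T$, which leaves a gap of order $\sqrt{\log T}$. Our first result closes this gap.

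\begin{theorem}\label{T-LIP}
There are absolute constants $c,C>0$ such that for all $T\ge2$
$$
c\sqrt{\log T}\le \Lc^{\pm}_1(\Lip,T)\le C\sqrt{\log T}.
$$
The upper bound is achieved by a single algorithm which does not depend on $T$.
\end{theorem}

This is the simplest case of a theorem on Sobolev spaces of arbitrary order. Let $m\ge1$ be an integer and let
$$
\Bc^m_q:=\{f\in W^m_q(\Omega):\ \|D^\alpha f\|_{L_q(\Omega)}\le1~~\text{for all}~|\alpha|\le m\}.
$$
We always assume that $mq>d$, and work with continuous representatives.

\begin{theorem}\label{T-SOB}
Let $s:=d/m$, $\max\{1,s\}<q\le\infty$ and $T\ge16$.

(i) At the critical exponent $p=s$,
$$
\Lc_s(\Bc^m_q,T)\sim
\begin{cases}
(\log T)^{1-s/2},& d<2m,\\
\log\log T,& d=2m,\\
1,& d>2m.
\end{cases}
$$

(ii) If $d<2m$, then also $\Lc^{\pm}_s(\Bc^m_q,T)\sim(\log T)^{1-s/2}$.

(iii) If $p\ne s$, then $\Lc_p(\Bc^m_q,T)\sim\Lc^{\pm}_p(\Bc^m_q,T)\sim\max\{1,T^{1-p/s}\}$.

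Here $\sim$ denotes a two-sided estimate with constants determined by $d,m,p,q$.
\end{theorem}

\begin{remark}{\em
For $d=m=1$ and $q\ge2$, part (i) is Long's theorem. For Lipschitz functions and revealed values, part (iii) is due to Geneson and Zhou \cite{GZ}.

The critical case for Lipschitz functions and revealed values is treated by Doron-Arad, Mehalel and Mossel \cite[Lemma A.6]{DMM}. They show that the answer depends on the dimension. In particular, they use the Sobolev inequality to obtain bounded loss for $d\ge3$, and they handle $d=2$ by a separate construction. (Another version of that preprint asserts divergence in every dimension, which is incompatible with this lemma and with part (i).) Thus the case $m=1$, $q=\infty$, $d\ge3$ of (i) is theirs, and Section 4.1 extends an argument of this kind to all $m$ and $q$.

The main new estimates in Theorem \ref{T-SOB} are the upper bound in (ii) and the upper bound $\log\log T$. We have not found the latter in the literature even for Lipschitz functions on the square.}
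\end{remark}

Kimber and Long also raised the subject of functions of several variables. In response, Geneson and Zhou \cite{GZ} introduced the class $\Fc_{q,d}$, $1\le q\le\infty$. It consists of all $f:\Omega\to\R$ whose restriction to {\it every} line parallel to a coordinate axis is absolutely continuous and has derivative of $L_q$-norm at most $1$. They posed the problem of deciding when $\opt_p(\Fc_{q,d})$ is finite. They proved that it is infinite if $q=1$ or $p<d$, and finite if $q=\infty$ and $p>d$. For $d=1$ the problem was settled by Xie \cite{X}: the loss is finite exactly when $p,q>1$. We solve it in all other dimensions. As usual, $1/q+1/q'=1$.

\begin{theorem}\label{T-GZ}
Let $d\ge2$, $1<q\le\infty$, $p>0$, and let
$$
p_*:=\max\{d,\ (d-1)q'\}.
$$
Then $\opt_p(\Fc_{q,d})<\infty$ if and only if one of the following conditions holds:
$$
\text{(a)}~~p>p_*;\qquad \text{(b)}~~p=p_*~\text{and}~q<d;\qquad \text{(c)}~~p=p_*~\text{and}~3\le d<q.
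$$
\end{theorem}

We now describe the proofs. The logarithm in \cite{MPS} arises because each of $\log T$ dyadic scales contributes a constant to the loss. Covering numbers of the whole class cannot improve on this, since every single scale can indeed be expensive. However, no {\it single function} is expensive at many scales. In Section 2 we therefore regard the Sobolev ball as contained in a union of smaller classes, each with its own slowly varying smoothness profile $(a_k)\in\ell_2$. We then construct one algorithm which adapts to all of these classes at once.

Section 3 contains the lower bounds. In Section 4 we treat the case $d\ge2m$. For $d=2m$ we turn a strategy of the adversary into a martingale, and estimate a triangular determinant by means of a covering adapted to its square function. Theorem \ref{T-GZ} is proved in Section 5.

\begin{remark}{\em
We do not determine the order of $\Lc_s^{\pm}(\Bc^m_q,T)$ for $d\ge2m$, and we make no claims about running time. All of our lower bounds hold for randomized algorithms as well.}
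\end{remark}

\section{Prediction from signs.}

In what follows $c,C,C_0,C_1,\dots$ are positive constants which may depend on $d,m,p,q$ and on nothing else. We write $\|x\|$ for the maximum norm in $\R^d$, $|A|$ for the Lebesgue measure of a set $A$, and $\|f\|_q$ for the norm in $L_q(\Omega)$. We keep the notation $s=d/m$, and for finite $q$ we put
$$
\kappa:=\max\{2,q\}.
$$
Since $\Bc^m_q\subset\Bc^m_r$ for $r\le q$, we are free to decrease $q$ when proving upper bounds.

\subsection{A median rule with variable windows.}

The algorithm below is a variant of the window median rule of Paes Leme, Podimata and Schneider \cite{PPS}. In our version every candidate has its own window, and all windows share one potential. Choosing a prediction which keeps a potential constant is the idea of defensive forecasting \cite{VTS}. For another multiscale method in contextual search see \cite{LPS}.

\begin{lemma}\label{L-MED}
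Let $(g_i,\delta_i,w_i)$ be a countable family of triples, where $g_i:\Omega\to[u,v]$, $\delta_i>0$, $w_i>0$ and $\sum_iw_i\le1$. There is an algorithm which receives only signs, predicts in $[u,v]$, and has the following property. For every $f:\Omega\to\R$, every sequence $(x_t)$ and every $i$ with $\sup_\Omega|f-g_i|\le\delta_i$,
$$
\#\{t:\ e_t\ge3\delta_i\}\le\log_2(1/w_i).
$$
\end{lemma}

{\it Proof.} Let $\omega$ be the odd continuous function on $\R$ which vanishes on $[0,1]$, equals $1$ on $[2,\infty)$ and is affine on $[1,2]$. The algorithm keeps weights $W_i\ge0$ with $\sum_iW_i\le1$. Initially $W_i=w_i$. Given $x_t$, it forms the function
$$
H(y):=\sum_iW_i\,\omega\Big(\frac{g_i(x_t)-y}{\delta_i}\Big).
$$
The series converges uniformly, so $H$ is continuous. Also $H(u)\ge0\ge H(v)$. The prediction $y_t$ is the least zero of $H$ in $[u,v]$. After receiving $\sigma_t$, the algorithm multiplies each $W_i$ by
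\begin{equation}\label{FACT}
1+\sigma_t\,\omega\Big(\frac{g_i(x_t)-y_t}{\delta_i}\Big).
\end{equation}
The new weights are non-negative. Their sum is unchanged, because $H(y_t)=0$.

Suppose that $\sup|f-g_i|\le\delta_i$. If $|g_i(x_t)-y_t|\le\delta_i$, the factor (\ref{FACT}) equals $1$. Otherwise $f(x_t)-y_t$ is non-zero and has the sign of $g_i(x_t)-y_t$, so the factor is at least $1$. If $e_t\ge3\delta_i$, then $|g_i(x_t)-y_t|\ge2\delta_i$, and the factor equals $2$. Since $W_i$ never exceeds $1$, this happens at most $\log_2(1/w_i)$ times.\bx

\subsection{Smoothness profiles of Sobolev functions.}

Let $\max\{1,s\}<q<\infty$. We use the following standard form of the wavelet expansion. There are finite index sets $\Lambda_j$, $j\ge0$, with $n_j:=\#\Lambda_j\sim2^{jd}$, and continuous functions $\psi_\lambda$ on $\Omega$ with $\sum_{\lambda\in\Lambda_j}|\psi_\lambda|\le C$, such that every $f\in\Bc^m_q$ is the sum of a uniformly convergent series
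\begin{equation}\label{WAV}
f=\sum_{j\ge0}2^{-jm}\sum_{\lambda\in\Lambda_j}c_\lambda\psi_\lambda
\end{equation}
whose coefficients satisfy
\begin{equation}\label{BJ}
\sum_{j\ge0}b_j^{\kappa}\le C,\qquad\text{where}\quad b_j:=\Big(\frac1{n_j}\sum_{\lambda\in\Lambda_j}|c_\lambda|^q\Big)^{1/q}.
\end{equation}
To obtain this, extend $f$ to an element of $W^m_q(\R^d)$ and use the embedding of that space into the Besov space $B^m_{q,\kappa}(\R^d)$, see \cite[2.3.2, 2.5.6]{Tr}. Then expand in sufficiently smooth compactly supported wavelets, normalized in $L_\infty$, and keep those whose supports meet $\Omega$. Inequality (\ref{BJ}) follows from the wavelet description of the Besov norm \cite[Chapter 6]{Me}.

Fix numbers $\theta_0,\theta_1$ and $\gamma$, depending only on $d,m,q$, such that
\begin{equation}\label{GAM}
0<\theta_0<\frac d{mq}<\theta_1<1,\qquad 0<2\gamma q<\min\{d-\theta_0mq,\ \theta_1mq-d\}.
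\end{equation}
For $k\ge0$ let $U_k$ be the set of sums of all series (\ref{WAV}) with
$$
b_j\le2^{\gamma|j-k|}\quad\text{for every}~j\ge0.
$$
These series converge uniformly, since $\gamma<m-d/q$. The next lemma is an entropy estimate of Birman--Solomyak type \cite{BS}.

\begin{lemma}\label{L-NET}
There is a finite set of functions $\Nc_k$ with $\log\#\Nc_k\le C2^{kd}$ such that every element of $U_k$ is within uniform distance $C_02^{-km}$ of $\Nc_k$.
\end{lemma}

{\it Proof.} Put $h_j:=2^{(j-k)m-\gamma|j-k|}$. For $\lambda\in\Lambda_j$, round $c_\lambda$ toward zero to a number $z_\lambda h_j$ with $z_\lambda\in\Z$. This changes the sum of the series by at most
$$
C\sum_j2^{-jm}h_j\le C_02^{-km}.
$$
Let $\Nc_k$ consist of all rounded sums. Since the $z_\lambda$ are integers,
$$
\sum_{\lambda\in\Lambda_j}|z_\lambda|\le\sum_{\lambda\in\Lambda_j}|z_\lambda|^q\le R_j:=n_j\,2^{2\gamma q|j-k|-(j-k)mq}.
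$$
By (\ref{GAM}), $R_j<1$ for large $j$, so $\Nc_k$ is finite.

Splitting a vector into its positive and negative parts, we see that the number $N_j$ of possible vectors $(z_\lambda)_{\lambda\in\Lambda_j}$ is at most $\binom{2n_j+\lfloor R_j\rfloor}{2n_j}$. For positive integers $u,v$ and $0<\theta<1$,
$$
\log\binom{u+v}{u}\le u\log\Big(1+\frac vu\Big)+v\log\Big(1+\frac uv\Big)\le C(\theta)\,u^{1-\theta}v^{\theta}.
$$
Consequently,
$$
\log N_j\le C(\theta)\,n_j(R_j/n_j)^\theta\le C(\theta)\,2^{kd}\,2^{(j-k)(d-\theta mq)+2\gamma q|j-k|}.
$$
Take $\theta=\theta_0$ for $j<k$ and $\theta=\theta_1$ for $j\ge k$. By (\ref{GAM}), the last factor then decays geometrically in $|j-k|$. Summing over $j$ completes the proof.\bx

\begin{proposition}\label{P-SIGN}
Let $\max\{1,s\}<q<\infty$. There is an algorithm which receives only signs and has the following property. For every $f\in\Bc^m_q$ there are numbers $a_k>0$ with $\sum_ka_k^\kappa\le C$ such that for all $p>0$, all $T\ge1$ and all sequences $(x_t)$
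\begin{equation}\label{SIGN}
\sum_{t=1}^Te_t^p\le C+C\sum_{0\le k\le\log_2T}2^{k(d-mp)}a_k^p.
\end{equation}
\end{proposition}

{\it Proof.} Given $f$, let $a_k$ be the least positive integer multiple of $2^{-k}$ such that
$$
a_k\ge\sum_{j\ge0}2^{-\gamma|j-k|}b_j.
$$
(The right-hand side is a frequency envelope in the sense of Tao \cite{Ta}.) By (\ref{BJ}) and Young's inequality for convolutions, $\sum_ka_k^\kappa\le C$. In particular, $a_k\le C_1$ for a constant $C_1\ge1$. Furthermore, $b_j\le2^{\gamma|j-k|}a_k$, so that
\begin{equation}\label{INU}
f\in a_kU_k\quad\text{for every}~k\ge0.
\end{equation}

We now define a family of candidates which does not depend on $f$. Choose $M=M(d,m,q)$ such that all functions from $\Bc^m_q$ take values in $[-M,M]$. The candidates of level $k$ are indexed by the pairs $(a,g)$, where $g\in\Nc_k$ and $a\in(0,C_1]$ is a multiple of $2^{-k}$. Let $P_k$ be the number of such pairs. To the pair $(a,g)$ we assign the function $ag$ truncated to $[-M,M]$, the window $\delta=C_0a2^{-km}$, and the weight $w=2^{-k-1}/P_k$. The weights of all levels sum to $1$. By Lemma \ref{L-NET},
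$$
\log_2(1/w)\le C_22^{kd}
$$
with an integer constant $C_2\ge1$.

Run the algorithm of Lemma \ref{L-MED} with this family. By (\ref{INU}), for each $k$ some candidate $(a_k,g)$ of level $k$ approximates $f$ within its window. Hence, for all $k$ simultaneously,
$$
\#\{t:\ e_t\ge3C_0a_k2^{-km}\}\le C_22^{kd}.
$$
Let $e_1^*\ge\dots\ge e_T^*$ be the errors in decreasing order. We have $e_n^*\le2M$ for all $n$, and $e_n^*\le3C_0a_k2^{-km}$ for $n>C_22^{kd}$. Summing over $n\le C_2$ and over the ranges $C_22^{kd}<n\le C_22^{(k+1)d}$ gives (\ref{SIGN}).\bx

{\it The upper bounds in Theorem \ref{T-LIP} and in parts (ii), (iii) of Theorem \ref{T-SOB}.} If $p\ne s$, we use $a_k\le C$ in (\ref{SIGN}) and obtain the bound $C\max\{1,T^{1-p/s}\}$.

Let $p=s<2$. Replacing $q$ by $\min\{q,2\}$, we may assume that $\kappa=2$. By (\ref{SIGN}) and H\"older's inequality,
$$
\sum_{t=1}^Te_t^s\le C+C\sum_{k\le\log_2T}a_k^s\le C(\log T)^{1-s/2},\qquad T\ge2.
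$$
Since $\Lip\subset\Bc^1_2$, the case $d=m=1$ gives the upper bound in Theorem \ref{T-LIP}. In that case we may truncate the candidates to $[0,1]$, so that all predictions lie in $[0,1]$.\bx

\section{Random dyadic series and lower bounds.}

All our lower bounds rest on one observation. Let $\xi_1,\dots,\xi_T$ be independent symmetric random signs, and let the points $x_0,\dots,x_T$ be fixed. Suppose that $f\in\Fc$ is a random function with $f(x_0)=0$ and
$$
f(x_t)=u_t+\xi_th_t,\qquad t=1,\dots,T,
$$
where $u_t$ and $h_t\ge0$ depend only on $\xi_1,\dots,\xi_{t-1}$. Then the prediction $y_t$ also depends only on these signs. So $e_t\ge h_t$ for at least one of the two values of $\xi_t$, and therefore
\begin{equation}\label{LOW}
\Lc_p(\Fc,T)\ge\frac12\sum_{t=1}^T\E\,h_t^p.
\end{equation}
All functions constructed below vanish on $\partial\Omega$, and we take $x_0=0$.

Fix $\chi\in C_0^\infty((-\frac12,\frac12)^d)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac14,\frac14]^d$. Divide $\Omega$ into $n^d$ equal cubes $Q$ with centers $c_Q$, where $n=\lfloor T^{1/d}\rfloor$. For small $c$, the function $cn^{-m}\sum_Q\xi_Q\chi(n(x-c_Q))$ belongs to $\Bc^m_\infty$. Querying the centers, we obtain from (\ref{LOW}) that $\Lc_p(\Bc^m_\infty,T)\ge cT^{1-p/s}$. The choice $n=1$ gives $\Lc_p(\Bc^m_\infty,T)\ge c$. This proves the lower bounds in Theorem \ref{T-SOB} for $p\ne s$, and for $p=s>2$.

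The remaining cases require many scales. For $d=m=1$ a construction of this type appears in \cite{Lo}; see also \cite{DMM}.

\begin{lemma}\label{L-DYAD}
Let $\varphi\in C_0^\infty((-\frac12,\frac12)^d)$ and $\varphi(0)=1$. Put
$$
A:=\max_{|\alpha|\le m+1}\sup|D^\alpha\varphi|,\qquad J:=\sum_{|\alpha|=m}\int|D^\alpha\varphi|^2.
$$
Let $a>0$ and an integer $K\ge1$ satisfy $aA\le1/(4d)$ and $Ka^2J\le1/32$. Then $\Lc_s(\Bc^m_\infty,T)\ge Ka^s/4$ for all $T\ge2^{Kd}$.
\end{lemma}

{\it Proof.} Let $f_0:=0$. For $k=0,\dots,K-1$ define
$$
f_{k+1}(x):=f_k(x)+a2^{-km}\sum_Q\vartheta_Q\,\xi_Q\,\varphi(2^k(x-c_Q)).
$$
Here $Q$ runs over the dyadic subcubes of $\Omega$ of side $2^{-k}$, and the $\xi_Q$ are independent signs. We put $\vartheta_Q=1$ if $|D^\alpha f_k|\le1/2$ on $Q$ for all $|\alpha|=m$, and $\vartheta_Q=0$ otherwise.

By induction, $|D^\alpha f_k|\le1$ for $|\alpha|=m$. Summing geometric series, we get $|D^\alpha f_k|\le2aA\le1$ for $|\alpha|<m$, and $|D^\alpha f_k|\le2^kaA$ for $|\alpha|=m+1$. In particular, $f:=f_K\in\Bc^m_\infty$.

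On a cube $Q$ of side $2^{-k}$, each derivative of $f_k$ of order $m$ oscillates by at most $daA\le1/4$. Thus, if $\vartheta_Q=0$, then $\sum_{|\alpha|=m}|D^\alpha f_k|^2\ge1/16$ everywhere on $Q$. On the other hand, by the orthogonality of martingale differences,
$$
\E\sum_{|\alpha|=m}\int_\Omega|D^\alpha f_k|^2\le ka^2J\le\frac1{32}.
$$
Therefore $\E\sum_Q\vartheta_Q|Q|\ge1/2$ in every generation.

Query the centers $c_Q$, one generation after another. There are fewer than $2^{Kd}$ of them. All other terms of the same generation, and all terms of later generations, vanish at $c_Q$. So (\ref{LOW}) applies with $h_Q=\vartheta_Qa2^{-km}$. Since $h_Q^s=a^s\vartheta_Q|Q|$, the lemma follows.\bx

It suffices to consider large $T$. Let $K:=\lfloor d^{-1}\log_2T\rfloor$. If $d<2m$, we take $\varphi=\chi$ and $a=cK^{-1/2}$, and obtain
$$
\Lc_s(\Bc^m_\infty,T)\ge c(\log T)^{1-s/2}.
$$
For $d=1$ we have $\frac12+\frac12\Bc^1_\infty\subset\Lip$, so this finishes the proof of Theorem \ref{T-LIP}.

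For an integer $L\ge1$ let
\begin{equation}\label{PHIL}
\varphi_L(x):=\frac1L\sum_{i=0}^{L-1}\chi(2^ix).
\end{equation}
The derivatives of the $i$-th term vanish outside the set $2^{-i-2}<\|x\|<2^{-i-1}$, and these sets are disjoint. If $d=2m$, the integral $J$ is invariant under dilations. Hence, for $\varphi=\varphi_L$, we have $J=C/L$ and $A\le C2^{L(m+1)}$. Choose
$$
L:=\Big\lfloor\frac{\log_2K}{4(m+1)}\Big\rfloor,\qquad a:=c\,(L/K)^{1/2}.
$$
Then $A\le CK^{1/4}$, and the hypotheses of Lemma \ref{L-DYAD} hold if $c$ is small. We conclude that
$$
\Lc_2(\Bc^m_\infty,T)\ge cL\ge c\log\log T,\qquad d=2m.
$$
Since $\Bc^m_\infty\subset\Bc^m_q$, all lower bounds in Theorem \ref{T-SOB} are now established.

\section{Prediction from values: the end of the proof of Theorem \ref{T-SOB}.}

It remains to prove the upper bounds in part (i) for $d\ge2m$. We may assume that $s<q<\infty$.

We need the Sobolev integral representation, see \cite[Sections 4.1, 4.2]{BrS}. Let $R\subset\Omega$ be a rectangular box whose side lengths differ by a factor of at most $2$. There is a linear operator $P_R$ with values in the polynomials of degree less than $m$ such that
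\begin{equation}\label{REP}
|g(x)-P_Rg(x)|\le C\int_R\|x-z\|^{m-d}\sum_{|\alpha|=m}|D^\alpha g(z)|\,dz
\end{equation}
for all $g\in W^m_q(\Omega)$ and $x\in R$. Moreover, $\|P_\Omega g\|_\infty\le C\|g\|_1$.

\subsection{Interpolants of least energy and the case $d>2m$.}

The next lemma is an abstract form of the energy argument of \cite{KL}; compare \cite{GZ,DMM}. For a functional $\Phi$ we write
$$
\Delta\Phi(F,G):=\Phi(F)+\Phi(G)-2\Phi\Big(\frac{F+G}2\Big).
$$

\begin{lemma}\label{L-EN}
Let $\Fc$ be a convex class of continuous functions, and let $\Phi:\Fc\to[0,B]$. Suppose that $\|F-G\|_\infty^p\le A\,\Delta\Phi(F,G)$ whenever $F,G\in\Fc$ agree at some point. Then $\opt_p(\Fc)\le AB$.
\end{lemma}

{\it Proof.} Fix $\eta>0$. For $t\ge1$ let $\Vc_t$ be the set of functions from $\Fc$ which agree with $f$ at $x_0,\dots,x_{t-1}$, and let $\mu_t:=\inf_{\Vc_t}\Phi$. The algorithm chooses $F_t\in\Vc_t$ with $\Phi(F_t)\le\mu_t+\eta2^{-t}$ and predicts $F_t(x_t)$. The functions $F_t$, $F_{t+1}$ and their mean all lie in $\Vc_t$. Hence
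$$
e_t^p\le\|F_{t+1}-F_t\|_\infty^p\le A\,(\mu_{t+1}-\mu_t+2\eta2^{-t}).
$$
The sum over $t$ is at most $A(B+2\eta)$, and $\eta$ is arbitrary.\bx

We shall combine this lemma with the elementary inequality
\begin{equation}\label{CONV}
|u|^r+|v|^r-2\Big|\frac{u+v}2\Big|^r\ge c(r)\,(|u|+|v|)^{r-2}(u-v)^2,\qquad r>1.
\end{equation}
The right-hand side is read as $0$ if $u=v=0$. For $r\ge2$ it is at least $c(r)|u-v|^r$.

Let $2<s<q<\infty$. The functional
$$
\Phi(F):=\sum_{|\alpha|\le m}\int_\Omega\big(|D^\alpha F|^2+|D^\alpha F|^q\big)
$$
is bounded on $\Bc^m_q$. Given $F\ne G$, put $g:=F-G$, $S:=\sum_{|\alpha|\le m}|D^\alpha g|$ and $E:=\Delta\Phi(F,G)$. By (\ref{CONV}), $\|S\|_2^2+\|S\|_q^q\le CE$. Since $m<d$, the representation (\ref{REP}) and the bound on $P_\Omega$ give
$$
|g(x)|\le C\int_\Omega\|x-z\|^{m-d}S(z)\,dz.
$$
Apply H\"older's inequality with exponent $q$ on the set $\|x-z\|\le r$, and with exponent $2$ on its complement. As $d/q<m<d/2$, we obtain for every $r>0$
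$$
\|g\|_\infty\le C\big(r^{m-d/q}E^{1/q}+r^{m-d/2}E^{1/2}\big).
$$
The choice $r^d=E$ yields $\|g\|_\infty^s\le CE$. By Lemma \ref{L-EN}, $\opt_s(\Bc^m_q)\le C$.

\subsection{Martingales and the case $d=2m$.}

Now $s=2<q<\infty$. We begin with an inequality which involves no algorithm. Its proof combines adaptive piecewise polynomial approximation in the spirit of \cite{BS} with a determinant estimate of the kind used in \cite{DPW}.

\begin{proposition}\label{P-TRI}
Let $T\ge16$, $g_1,\dots,g_T\in W^m_q(\Omega)$ and $x_1,\dots,x_T\in\Omega$. Suppose that $g_t(x_i)=0$ whenever $i<t$. Then
$$
\sum_{t=1}^T|g_t(x_t)|^2\le C\,\|S\|_q^2\,\log\log T,\qquad
S:=\Big(\sum_{t=1}^T\sum_{|\alpha|\le m}|D^\alpha g_t|^2\Big)^{1/2}.
$$
\end{proposition}

{\it Proof.} We may assume that $\|S\|_q=1$. Let $K:=\lfloor\log_2T\rfloor$. For a non-empty set $I\subset\{1,\dots,T\}$, define $S_I$ in the same way as $S$, with $t$ restricted to $I$. Put
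$$
\beta:=\|S_I\|_2,\qquad \rho:=\beta\sqrt{\log K}+K^{-1/2}.
$$
We claim that
\begin{equation}\label{BLOCK}
\min_{t\in I}|g_t(x_t)|\le C\rho\,(\#I)^{-1/2}.
\end{equation}
This is trivial if $\beta=0$, so let $\beta>0$. Consider the mapping $G:=(g_t)_{t\in I}$ from $\Omega$ to the Euclidean space $\R^I$.

\smallskip
{\it Step 1. For every integer $n\ge1$, the set $G(\Omega)$ lies within distance $C\rho n^{-1/2}$ of a linear subspace of dimension at most $C_3n$. Also $|G|\le C\rho$ on $\Omega$.}

Let $\mu$ be the probability measure on $\Omega$ with density $\frac13(1+S^q+\beta^{-2}S_I^2)$. For each $x\in\Omega$ choose $r\in(0,1]$ such that the box $\{z\in\Omega:\|z-x\|\le r\}$ has $\mu$-measure $1/n$. The sides of this box lie between $r$ and $2r$. By the Besicovitch covering theorem \cite{Gu}, some of these boxes cover $\Omega$ with multiplicity at most $C$. Their number is therefore at most $Cn$. Each of them, say $R$, satisfies
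$$
\diam R\le Cn^{-1/d},\qquad \|S\|_{L_q(R)}\le Cn^{-1/q},\qquad \|S_I\|_{L_2(R)}\le C\beta n^{-1/2}.
$$

Applying (\ref{REP}) to the scalar products of $G$ with unit vectors, we get
$$
|G(x)-P_RG(x)|\le C\int_R\|x-z\|^{-d/2}S_I(z)\,dz,\qquad x\in R.
$$
Split the integral at $\|x-z\|=\delta\diam R$, where $0<\delta<1$. On the outer part use the Cauchy--Schwarz inequality. On the inner part use $S_I\le S$ and H\"older's inequality. This gives
$$
|G(x)-P_RG(x)|\le Cn^{-1/2}\Big(\beta\sqrt{\log(1/\delta)}+\delta^{d(1/2-1/q)}\Big).
$$
We choose $\delta$ so that the last term equals $K^{-1/2}$. The right-hand side is then at most $C\rho n^{-1/2}$. The vector coefficients of the polynomials $P_RG$ span the required subspace.

Finally, the same estimate with $R=\Omega$ and $n=1$, together with $|P_\Omega G|\le C\beta$, shows that $|G|\le C\rho$.

\smallskip
{\it Step 2. Proof of (\ref{BLOCK}).} Let $N:=\#I$, and let $A$ be the $N\times N$ matrix with rows $G(x_i)$, $i\in I$. By hypothesis, $A$ is triangular with diagonal entries $g_t(x_t)$. Let $\tau_1\ge\dots\ge\tau_N$ be its singular values.

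For each $j\le N$, all rows of $A$ lie within $C\rho j^{-1/2}$ of a subspace of dimension at most $j/2$. Indeed, for $j\ge2C_3$ we use Step 1 with $n=\lfloor j/(2C_3)\rfloor$, and for smaller $j$ we take the zero subspace. Thus $A$ is within Hilbert--Schmidt distance $C\rho(N/j)^{1/2}$ of a matrix of rank at most $j/2$. It follows that
$$
\frac j2\,\tau_j^2\le\sum_{i>j/2}\tau_i^2\le\frac{C\rho^2N}j,
$$
that is, $\tau_j\le C\rho\sqrt N/j$. Since $N!\ge(N/e)^N$,
$$
\prod_{t\in I}|g_t(x_t)|=|\det A|=\prod_{j=1}^N\tau_j\le\frac{(C\rho\sqrt N)^N}{N!}\le\big(Ce\rho N^{-1/2}\big)^N.
$$
This proves (\ref{BLOCK}).

\smallskip
{\it Step 3. Summation.} Arrange the indices $t$ in decreasing order of $|g_t(x_t)|$. For $0\le k<K$, let $I_k$ consist of the indices in positions $2^k,\dots,2^{k+1}-1$, and let $\ve_k:=\min_{t\in I_k}|g_t(x_t)|$. Every index in a later position satisfies $|g_t(x_t)|\le\ve_k$. Since $T<2^{K+1}$, inequality (\ref{BLOCK}) gives
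$$
\sum_{t=1}^T|g_t(x_t)|^2\le\ve_0^2+\sum_{k<K}2^{k+1}\ve_k^2
\le C\sum_{k<K}\Big(\|S_{I_k}\|_2^2\log K+\frac1K\Big).
$$
The sets $I_k$ are disjoint, so $\sum_k\|S_{I_k}\|_2^2\le\|S\|_2^2\le1$. The right-hand side is thus at most $C\log K$, as required.\bx

To pass to algorithms we use the scaled Littlestone trees of Attias, Hanneke, Kalavasis, Karbasi and Velegkas \cite{AHKKV}. Let $\Vc$ be a non-empty uniformly bounded class. A {\it tree of depth $T$ in $\Vc$} consists of functions $f_\xi\in\Vc$, $\xi\in\{-1,1\}^T$, and points $x_t=x_t(\xi_1,\dots,\xi_{t-1})$, $1\le t\le T$, such that $f_\xi(x_t)$ depends only on $\xi_1,\dots,\xi_t$. Let $\Gamma_t=\Gamma_t(\xi_1,\dots,\xi_{t-1})$ be the distance between the two values of $f_\xi(x_t)$ which correspond to $\xi_t=\pm1$. Put
$$
V_T(\Vc):=\sup\ \min_\xi\sum_{t=1}^T\Gamma_t^2,\qquad V_0(\Vc):=0,
$$
the supremum being over all trees of depth $T$ in $\Vc$. The next lemma is a finite horizon form of a result from \cite{AHKKV}. We include its short proof.

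\begin{lemma}\label{L-TREE}
$\Lc_2(\Vc,T)\le V_T(\Vc)$.
\end{lemma}

{\it Proof.} We show by induction on $T$ that, without using trial $0$, an algorithm can keep its loss below any number greater than $V_T(\Vc)$. For $T=0$ there is nothing to prove.

Let $x$ be the first point. For every possible value $y$ at $x$, let $\Vc_y:=\{f\in\Vc:f(x)=y\}$ and $v(y):=V_{T-1}(\Vc_y)$. Joining two trees at the root $x$, we see that
$$
|y-y'|^2+\min\{v(y),v(y')\}\le V_T(\Vc).
$$
Predict a value $y'$ with $v(y')\ge\sup v-\eta$. Whatever the true value $y$ is, we have $|y-y'|^2+v(y)\le V_T(\Vc)+\eta$. It remains to apply the induction hypothesis to $\Vc_y$.\bx

Consider any tree of depth $T$ in $\Bc^m_q$, and let $\xi$ be uniformly distributed. Put
$$
M_t:=\E(f_\xi\,|\,\xi_1,\dots,\xi_t),\qquad g_t:=M_t-M_{t-1}.
$$
For $t\ge i$ we have $M_t(x_i)=f_\xi(x_i)$. Hence $g_t(x_i)=0$ for $i<t$, and $|g_t(x_t)|=\Gamma_t/2$.

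For almost every $z\in\Omega$ and each $|\alpha|\le m$, the numbers $D^\alpha M_t(z)$ form a martingale. Burkholder's inequality \cite{Bu} states that
$$
\E\Big(\sum_t|D^\alpha g_t(z)|^2\Big)^{q/2}\le C\,\E|D^\alpha f_\xi(z)|^q.
$$
Integrating in $z$ and summing over $\alpha$, we obtain $\E\|S\|_q^q\le C$. So $\|S\|_q\le C$ for at least one $\xi$. For this $\xi$, Proposition \ref{P-TRI} gives $\sum_t\Gamma_t^2\le C\log\log T$. By Lemma \ref{L-TREE},
$$
\Lc_2(\Bc^m_q,T)\le V_T(\Bc^m_q)\le C\log\log T.
$$
This was the last estimate needed for Theorem \ref{T-SOB}.\bx

\section{The classes $\Fc_{q,d}$: a proof of Theorem \ref{T-GZ}.}

The class $\Fc_{q,d}$ is convex, decreases as $q$ grows, and contains $\Bc^1_\infty$. By H\"older's inequality, each $f\in\Fc_{q,d}$ satisfies
\begin{equation}\label{HOL}
|f(x)-f(y)|\le d\,\|x-y\|^{1/q'}.
\end{equation}
Being absolutely continuous on lines, $f$ belongs to $W^1_q(\Omega)$. If $q<\infty$, then Fubini's theorem shows that for every cube $Q\subset\Omega$ of side $r$, with edges parallel to the axes,
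\begin{equation}\label{MOR}
\frac1{|Q|}\int_Q|\partial_if|^q\le\frac1r,\qquad i=1,\dots,d.
\end{equation}
Note that $p_*=(d-1)q'$ for $q\le d$, and $p_*=d$ for $q\ge d$.

\medskip
{\it (Sufficiency.)} {\it The first case: $q<d$ and $p\ge p_*$.} We apply Lemma \ref{L-EN} to
$$
\Phi(F):=\sum_{i=1}^d\int_\Omega|\partial_iF|^q\le d.
$$
Let $F,G\in\Fc_{q,d}$ agree at some point. Put $g:=F-G$ and $E:=\Delta\Phi(F,G)$. We claim that for every cube $Q$ as above
\begin{equation}\label{AV}
\frac r{|Q|}\int_Q|\partial_ig|\le Cr^{1/q'}\min\big\{1,\ (Er^{1-d})^{1/\kappa}\big\}.
\end{equation}

The bound $Cr^{1/q'}$ is immediate from (\ref{MOR}). If $q\ge2$, then $\|\partial_ig\|_q^q\le CE$ by (\ref{CONV}), and the second bound follows from H\"older's inequality. If $q<2$, put $u:=|\partial_iF|+|\partial_iG|$. Since $2-q<q$, the Cauchy--Schwarz inequality, (\ref{CONV}) and (\ref{MOR}) give
\begin{align*}
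\frac1{|Q|}\int_Q|\partial_ig|
&\le\Big(\frac1{|Q|}\int_Qu^{q-2}|\partial_ig|^2\Big)^{1/2}\Big(\frac1{|Q|}\int_Qu^{2-q}\Big)^{1/2}\\
&\le C(Er^{-d})^{1/2}\,r^{-\frac{2-q}{2q}}=Cr^{-1/q}(Er^{1-d})^{1/2}.
\end{align*}
This proves (\ref{AV}).

Fix $x\in\Omega$, and apply the Poincar\'e inequality along a nested sequence of dyadic cubes shrinking from $\Omega$ to $x$. Since $g$ is continuous, (\ref{AV}) yields
$$
\Big|g(x)-\int_\Omega g\Big|\le C\sum_{r=2^{-j},\ j\ge0}r^{1/q'}\min\big\{1,\ (Er^{1-d})^{1/\kappa}\big\}.
$$
We have $(d-1)/\kappa>1/q'$. For $q\ge2$ this is the condition $q<d$, and for $q<2$ it follows from $1/q'<1/2$. Hence the terms decay geometrically on both sides of $r=E^{1/(d-1)}$, and the sum is at most $CE^{1/p_*}$.

As $g$ vanishes somewhere, we conclude that $\|g\|_\infty^{p_*}\le CE$. By (\ref{HOL}), $\|g\|_\infty\le2d$, so $\|g\|_\infty^p\le CE$ as well. By Lemma \ref{L-EN}, $\opt_p(\Fc_{q,d})<\infty$.

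\smallskip
{\it The second case: $q\ge d$ and $p>d$.} Choose $q_1\in(1,d)$ so close to $d$ that $(d-1)q_1'\le p$. Since $\Fc_{q,d}\subset\Fc_{q_1,d}$, the first case applies.

\smallskip
{\it The third case: $3\le d<q$ and $p=d$.} After trial $0$ the value $f(x_0)$ is known. By (\ref{HOL}), $(f-f(x_0))/d\in\Bc^1_q$. So the loss is bounded by part (i) of Theorem \ref{T-SOB}.

\medskip
{\it (Necessity.)} Since $\Bc^1_\infty\subset\Fc_{q,d}$, Theorem \ref{T-SOB} shows that $\opt_p(\Fc_{q,d})=\infty$ if $p<d$ or $p=d=2$. Two cases remain.

\smallskip
{\it The first case: $q<d$ and $p<(d-1)q'$.} Divide $\Omega$ into $n^d$ equal cubes, indexed by $(k_1,\dots,k_d)\in\{1,\dots,n\}^d$. Keep the $n^{d-1}$ cubes for which $n$ divides $k_1+\dots+k_d$, and let
$$
f(x):=\ve\sum_Q\xi_Q\,\chi(n(x-c_Q)),
$$
the sum being over these cubes. A line parallel to an axis meets the support of at most one term. The $q$-th power of the derivative along this line therefore has integral at most $C\ve^qn^{q-1}$. Hence $f\in\Fc_{q,d}$ for $\ve=cn^{-1/q'}$. By (\ref{LOW}),
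$$
\opt_p(\Fc_{q,d})\ge cn^{d-1-p/q'},
$$
which tends to infinity with $n$.

\smallskip
{\it The second case: $p=q=d$.} Let $L\ge1$ be an integer, $n:=2^{Ld}$ and $r:=2^L/n\le1/2$. Consider the grid $n^{-1}\Z^d\cap[\frac14,\frac34]^d$. Choose a maximal subset $Z$ of this grid such that distinct points of $Z$ are at distance at least $r$, and no two of them lie on a line parallel to an axis. Each chosen point excludes at most $dn+C(rn)^d\le Cn$ grid points. Hence $\#Z\ge cn^{d-1}$.

With $\varphi_L$ as in (\ref{PHIL}), let
$$
f(x):=\ve\sum_{z\in Z}\xi_z\,\varphi_L\Big(\frac{x-z}r\Big).
$$
The terms have disjoint supports inside $\Omega$, and $f(z)=\ve\xi_z$ for $z\in Z$. On the support of the term with center $z$,
$$
|\nabla f(x)|\le\frac{C\ve}{L\max\{\|x-z\|,1/n\}}.
$$

Let $\ell$ be a line parallel to an axis, and let $\rho_z$ be the distance from $z$ to $\ell$. Integrating along $\ell$, we get
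$$
\int_{\ell\cap\Omega}|\nabla f|^d\le\frac{C\ve^d}{L^d}\sum_{z\in Z,\ \rho_z\le r}\max\{\rho_z,1/n\}^{1-d}.
$$
The projections of the points of $Z$ along $\ell$ are distinct points of $n^{-1}\Z^{d-1}$. So at most $C2^{j(d-1)}$ of them satisfy $\rho_z\le2^j/n$, for each $j=0,\dots,L$. It follows that the last sum is at most $CLn^{d-1}$.

Thus $f\in\Fc_{d,d}$ for $\ve^d=cL^{d-1}n^{1-d}$. By (\ref{LOW}),
$$
\opt_d(\Fc_{d,d})\ge\tfrac12\,\ve^d\,\#Z\ge cL^{d-1}.
$$
Since $L$ is arbitrary, the loss is infinite, and Theorem \ref{T-GZ} follows.\bx

\end{document}
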